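\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Ghom}{G^{\mathrm{hom}}}
\newcommand{\Gsim}{G^{\mathrm{sim}}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\srk}{srk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{subclaim}{Claim}
\numberwithin{subclaim}{theorem}

\title{Recognizing Intersection Graphs of Balls and of\\Homothets or Similarities of a Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

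\begin{document}
\maketitle

\begin{abstract}
For every fixed $d\geq 2$, we prove that recognizing intersection graphs of balls in $\R^d$ is $\ER$-complete, also when the ratio of the radii is bounded by a fixed rational $\rho>1$.
Recognition is $\ER$-hard for the similarities of every convex body in $\R^d$ and for the homothets of every smooth one.
For the homothets of a centrally symmetric semialgebraic convex body, it is in NP if the body is a polytope and $\ER$-complete otherwise.
\end{abstract}

\section{Introduction}

A \emph{ball graph} in $\R^d$ has a closed ball for each vertex, two vertices being adjacent exactly when their balls intersect.
For $d=1$ these are the interval graphs, which can be recognized in linear time.
For $d=2$ they are the disk graphs, a standard model of interference among transmitters with different ranges, and $d=3$ gives the same model in space.
Many algorithms for these graphs need the balls as input, so one would like to know how hard it is to decide whether suitable balls exist.

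This question has been studied since the 1990s; see the survey by Hliněný and Kratochvíl~\cite{HK}.
Breu and Kirkpatrick proved NP-hardness for unit disks~\cite{BK98} and for disks with a bounded ratio of radii~\cite{BK96}, and the survey does so for arbitrary disks.
The work of McDiarmid and Müller~\cite{MM} shows that recognizing disk graphs is complete for $\ER$, the class of problems reducible to the existential theory of the reals, which contains NP~\cite{SCM}.
Kang and Müller~\cite{KM} obtained the same for \emph{unit} balls in every dimension $d\geq 2$.
Recently, Lubiw and Schaefer~\cite{LS} proved $\ER$-completeness for \emph{contact} graphs of unit disks, of unit balls in $\R^3$, and of arbitrary balls in $\R^3$.

These results leave open the case of intersection graphs of balls with arbitrary radii in dimension $d\geq 3$, for which we know of no earlier proof even of NP-hardness.
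Hardness does not carry over from the known cases, because an additional dimension or the freedom to choose radii can make a negative instance realizable.
We settle this case.
A ball graph is \emph{$\rho$-bounded} if it can be realized with all radii in $[1,\rho]$.

\begin{theorem}\label{thm:balls}
Let $d\geq 2$.
Recognizing ball graphs in $\R^d$ is $\ER$-complete.
So is recognizing $\rho$-bounded ball graphs in $\R^d$, for every rational $\rho>1$.
\end{theorem}

The same question can be asked for other shapes.
A \emph{convex body} is a compact convex subset of $\R^d$ with non-empty interior.
A boundary point is \emph{smooth} if it lies on only one supporting hyperplane, and the body is \emph{smooth} if all its boundary points are.
The \emph{homothets} of a body $A$ are the sets $rA+z$ with $r>0$ and $z\in\R^d$, and its \emph{similarities} are the rotated homothets.
We write $\Ghom(A)$ and $\Gsim(A)$ for the corresponding classes of intersection graphs.
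Abrahamsen and Walczak~\cite{AW} determined when two smooth bodies in the plane give the same class.
For convex polygons $A$, recognizing $\Ghom(A)$ is NP-hard~\cite{KP}, and it is in NP when the corners are rational~\cite{MLL}.
Hardness for $\ER$ is also known for arbitrary convex sets in the plane~\cite{Schaefer}, and for \emph{hypergraphs} defined by points and copies of various convex bodies~\cite{BEKMW}.
In the latter setting the points are part of the representation, whereas our main task is to extract points from a graph.

We call a body \emph{semialgebraic} if it is defined by a Boolean combination of polynomial inequalities with integer coefficients.

\begin{theorem}\label{thm:bodies}
Let $A$ be a convex body in $\R^d$, where $d\geq 2$.
Recognizing $\Gsim(A)$ is $\ER$-hard.
If $A$ is smooth, then recognizing $\Ghom(A)$ is $\ER$-hard.
If $A$ is semialgebraic, then both problems are in $\ER$.
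\end{theorem}

\begin{theorem}\label{thm:dichotomy}
Let $A$ be a centrally symmetric semialgebraic convex body in $\R^d$, where $d\geq 2$.
Recognizing $\Ghom(A)$ is in NP if $A$ is a polytope, and it is $\ER$-complete otherwise.
\end{theorem}

For example, recognition is $\ER$-complete for squares or cubes of arbitrary sizes and orientations, and for homothets of a circular cylinder.

The hardness statements of Theorems \ref{thm:bodies} and~\ref{thm:dichotomy} hold in a stronger form.
A convex body $V$ is \emph{$\alpha$-fat} if it contains a ball of radius $\alpha\diam V$.
For any fixed $\alpha>0$, our negative instances can be chosen to have no realization by $\alpha$-fat convex bodies at all, even with a different shape for each vertex (Lemma~\ref{lemma:main}).
Some restriction of this kind is needed, as every graph is an intersection graph of convex bodies in $\R^3$~\cite{Tietze}.

\subsection*{Outline of the Paper}

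Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:sign} prepares the problem that we reduce from.
That problem asks for points and hyperplanes with a prescribed side of each hyperplane for each point.

We follow the scheme used for disks by McDiarmid and Müller~\cite{MM}.
A hyperplane is encoded by two large disjoint bodies, one for each side.
A point cannot be encoded by a single small body, since that body may cross the hyperplanes in an unintended realization.
Instead, one needs a fixed graph each of whose realizations determines a point lying in every large body that meets all of the small ones.
McDiarmid and Müller construct such a graph for disks using straight-line drawings of planar graphs, a tool that is not available in higher dimensions.

We obtain such a graph from a grid, which resembles a construction of Abrahamsen and Walczak~\cite{AW}.
They force a fine grid of small copies of the body to stay non-degenerate in every realization, and they use these copies as pixels: a large body is located by the pixels that it meets.
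In Section~\ref{sec:basic}, we show that a grid of sufficiently high but constant resolution locates an \emph{exact} point, common to all convex sets that meet every pixel.
Where they establish non-degeneracy by passing to a limit, we use a volume argument, which works for fat bodies in every dimension.
If no such point existed, then logarithmically many hyperplanes would meet all the pixels, whereas a grid requires polynomially many.

Section~\ref{sec:main} contains the reduction, and Section~\ref{sec:bodies} derives Theorems \ref{thm:bodies} and~\ref{thm:dichotomy}.
The first part of Theorem~\ref{thm:balls} is a special case of Theorem~\ref{thm:bodies}.
Small pixels are not available when the ratio of radii is bounded, so in Section~\ref{sec:ratio} we prove the second part by a separate argument specific to balls.
Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

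The dimension $d\geq 2$ is fixed throughout.
We write $[n]=\{1,\ldots,n\}$, and we use $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ for the Euclidean inner product and norm.
A \emph{realization} of a graph in a family $\calF$ of sets assigns a member of $\calF$ to each vertex, so that two distinct vertices are adjacent if and only if their sets intersect.
An \emph{arc} is the image of an injective continuous map defined on $[0,1]$.

We use the centerpoint theorem \cite[Section~1.4]{MatousekBook}: for every multiset of $k$ points in $\R^d$, there is a point $x$ such that each closed half-space containing $x$ contains at least $k/(d+1)$ of the points.
We also use that the smooth points are dense in the boundary of every convex body \cite[Section~2.2]{Schneider}.

The next lemma lets us replace half-spaces by large bodies.
Its planar counterpart is used in the same way in \cite[Lemmas 6 and~7]{AW}.

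\begin{lemma}\label{lemma:halfspace}
Let $u$ be the outer normal of a convex body $A$ at a smooth boundary point, and let $H$ be an open half-space with outer normal $u$.
For every compact set $K\subset H$, there is a homothet $U$ of $A$ with $K\subseteq U\subset H$.
\end{lemma}

\begin{proof}
Translate so that the smooth point is the origin and $H=\{x\colon\langle u,x\rangle<0\}$.
The sets $r\inter A$ increase with $r>0$, and their union $C$ is an open convex cone contained in $H$.
Suppose there is $z\in H\setminus C$.
Then some non-zero linear function is negative on $C$ and non-negative at $z$.
It supports $A$ at the origin, so it is a positive multiple of $\langle u,\cdot\rangle$, which contradicts $z\in H$.
Thus $C=H$, and by compactness $K\subset r\inter A$ for some $r$.
Take $U=rA-\delta u$ for a small $\delta>0$.
\end{proof}

\section{Sign Matrices}\label{sec:sign}

A \emph{sign matrix} $M$ has entries in $\{+1,-1\}$.
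Its \emph{sign-rank} $\srk M$ is the least rank of a real matrix whose entries are non-zero and have the signs given by $M$.
We call $M$ a \emph{point--line matrix} if there are reals $x_p,y_p$ for each row $p$ and $a_\ell,b_\ell$ for each column $\ell$ such that
\begin{equation}\label{eq:pointline}
M(p,\ell)=\sgn(y_p+a_\ell x_p+b_\ell).
\end{equation}

A \emph{simple arrangement of $n$ pseudolines} consists of the graphs of $n$ continuous functions $\R\to\R$ such that any two meet exactly once and cross there, and no three share a point.
It has $1+n+\binom n2$ cells.
Each cell has its own \emph{sign vector}, recording whether it lies above or below each pseudoline.
The problem \textsc{Simple Stretchability} asks, given these sign vectors for some $n\geq 2$, whether they are the sign vectors of the cells of $n$ non-vertical lines.
It is $\ER$-complete by the theorem of Mnëv~\cite{Mnev} and Shor~\cite{Shor}; see also~\cite{MatousekER}.

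\begin{lemma}\label{lemma:source}
From an instance of \textsc{Simple Stretchability}, one can compute in polynomial time a sign matrix $M$ that is a point--line matrix if the instance is positive, and has $\srk M\geq 4$ if it is negative.
\end{lemma}

\begin{proof}
Take the given sign vectors as rows, and append a column of entries $+1$.
For a positive instance, a point in each cell and an additional line below all these points give~\eqref{eq:pointline}.

Conversely, suppose $\srk M\leq 3$, so that $M(p,\ell)=\sgn\langle v_p,u_\ell\rangle$ for some vectors in $\R^3$.
Let $u_0$ be the vector of the appended column, and scale the vectors $v_p$ so that $\langle v_p,u_0\rangle=1$.
They now lie in an affine plane, on which the other columns define $n$ affine functions.
The top and bottom cells of the pseudoline arrangement give two points at which these functions are all positive and all negative, respectively.
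Declare the direction from the latter point to the former to be upward.
The functions then define $n$ non-vertical lines, and each function is positive above its line.
All $1+n+\binom n2$ given sign vectors occur among the cells, and $n$ lines cannot have more cells than that.
So the instance is positive.
\end{proof}

We raise the dimension by a standard doubling device; compare~\cite{KM}.
To \emph{double the rows} of a sign matrix, replace each row $p$ by two copies $(p,+1)$ and $(p,-1)$, and append a column with entry $\sigma$ in each row $(p,\sigma)$.
\emph{Doubling the columns} is the transposed operation.

\begin{lemma}\label{lemma:doubling}
Doubling the rows or the columns increases the sign-rank by at least $1$.
\end{lemma}

\begin{proof}
By symmetry, consider rows.
Take a real matrix of rank $r$ with the doubled sign pattern.
For each $p$, some combination of the rows $(p,+1)$ and $(p,-1)$ with positive coefficients vanishes in the appended column.
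In the other columns, it has the signs of the original row $p$.
All these combinations lie in a proper subspace of the row space, so they form a matrix of rank at most $r-1$.
\end{proof}

From now on, $M$ is the matrix of Lemma~\ref{lemma:source}, and $M'$ is obtained from $M$ by doubling the rows $d-2$ times.
The rows of $M'$ are the pairs $(p,s)$ with $s\in\{+1,-1\}^{d-2}$.
Its columns are the columns $\ell$ of $M$ together with new columns $i\in[d-2]$, and
\[M'((p,s),\ell)=M(p,\ell),\qquad M'((p,s),i)=s_i.\]
By Lemmas \ref{lemma:source} and~\ref{lemma:doubling}, $\srk M'\geq d+2$ for every negative instance.

\section{Basic Configurations}\label{sec:basic}

A point $x$ is an \emph{anchor} of a family of convex bodies if every convex set that intersects all of the bodies contains $x$.

\begin{lemma}\label{lemma:few}
If a family of $N\geq 1$ convex bodies in $\R^d$ has no anchor, then there are at most $1+(d+1)\ln N$ hyperplanes such that every body meets one of them.
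\end{lemma}

\begin{proof}
Consider any $k\geq 1$ of the bodies.
Mark a point in each, and let $x$ be a centerpoint of the marked points.
Since $x$ is not an anchor, some convex set meets all bodies and avoids $x$.
Replacing this set by the convex hull of one of its points in each body, we can assume that it is compact.
It is then disjoint from some closed half-space $H$ containing $x$.
At least $k/(d+1)$ of the $k$ bodies have their marked point in $H$.
Each of them also has a point outside $H$, so it meets the hyperplane $\partial H$.

Start with the whole family, and repeatedly discard the bodies met by such a hyperplane.
After $t$ rounds, at most $Ne^{-t/(d+1)}$ bodies remain, and this is less than $1$ once $t>(d+1)\ln N$.
\end{proof}

An \emph{$(n,\alpha,\Delta)$-grid} is a family $(V_z)_{z\in[n]^d}$ of $\alpha$-fat convex bodies in $\R^d$ such that each body intersects at most $\Delta$ others, and $V_z\cap V_{z'}\neq\emptyset$ whenever $\norm{z-z'}=1$.
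We call its members \emph{pixels}.
Nothing is assumed about their relative sizes.

The next lemma says that a grid cannot collapse onto a few hyperplanes.
The choice of spheres in its proof comes from proofs of geometric separator theorems~\cite{SW,HP}.

\begin{lemma}\label{lemma:many}
For all $\alpha>0$ and $\Delta\geq 1$, there is $c>0$ such that the following holds for all sufficiently large $n$.
If every pixel of an $(n,\alpha,\Delta)$-grid meets one of $t$ given hyperplanes, then $t\geq c\,n^{1/(d-1)}/\log n$.
\end{lemma}

\begin{proof}
Implicit constants below depend only on $d$, $\alpha$, and $\Delta$.
Note that every point lies in at most $\Delta+1$ pixels.
Let $N=n^d$, and let $\kappa$ be an integer such that a ball of radius $2$ can be covered by $\kappa$ balls of radius $\frac12$.

Mark a point $p_z$ in each pixel $V_z$.
Let $B$ be a smallest closed ball that contains $p_z$ for at least $N/(2\kappa)$ indices $z$.
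Its radius is positive once $N/(2\kappa)>\Delta+1$.
Translate and scale so that $B$ is the unit ball centered at the origin.
By minimality, every ball of radius $\frac12$ contains $p_z$ for fewer than $N/(2\kappa)$ indices.
Hence $p_z\notin 2B$ for more than $N/2$ indices.
Let
\[\Sigma=\sum_{z\colon V_z\cap 2B\neq\emptyset}\min\{1,\diam V_z\}.\]

\begin{subclaim}\label{claim:lower}
$\Sigma\geq n^{d-1}/(4\kappa d)$.
\end{subclaim}

\begin{proof}
For $z,z'\in[n]^d$, let $P(z,z')$ be the path from $z$ to $z'$ that corrects the first coordinate in unit steps, then the second, and so on.
If an index $y$ is visited while the $i$th coordinate is being corrected, then $y$ determines the first $i-1$ coordinates of $z'$ and the last $d-i$ coordinates of $z$.
Thus $y$ lies on $P(z,z')$ for at most $dn^{d+1}$ pairs $(z,z')$.

Fix $s\in[1,2]$.
There are at least $N^2/(4\kappa)$ pairs $(z,z')$ with $p_z\in B$ and $p_{z'}\notin 2B$.
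For each such pair, the union of the pixels along $P(z,z')$ is connected, so one of these pixels meets the sphere $\partial(sB)$.
It follows that this sphere meets at least $N^2/(4\kappa dn^{d+1})=n^{d-1}/(4\kappa d)$ pixels.

For a fixed pixel $V_z$, the values $s\in[1,2]$ such that $V_z$ meets $\partial(sB)$ form an interval of length at most $\min\{1,\diam V_z\}$, which is empty unless $V_z$ meets $2B$.
Integrating over $s$ gives the claim.
\end{proof}

\begin{subclaim}\label{claim:upper}
$\Sigma=O\bigl(t\,n^{d-1-1/(d-1)}\log n\bigr)$.
\end{subclaim}

\begin{proof}
We consider only pixels that meet $2B$.
A pixel of diameter at least $1$ can be shrunk to diameter $1$ towards one of its points in $2B$.
The result is a subset of the pixel that lies in $3B$ and contains a ball of radius $\alpha$.
By comparing volumes, there are $O(1)$ such pixels.

Now consider the pixels with diameter in $[2^{-k},2^{1-k})$, where $k\geq 1$.
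Each has volume $\Omega(2^{-kd})$.
They all lie in the set of points of $3B$ within distance $2^{1-k}$ of the given hyperplanes, which has volume $O(t\,2^{-k})$.
So there are $O(t\,2^{k(d-1)})$ of them, and they contribute $O(t\,2^{k(d-2)})$ to $\Sigma$.

Let $\delta=n^{-d/(d-1)}$.
The pixels of diameter less than $\delta$ contribute at most $N\delta$.
The remaining pixels of diameter less than $1$ fall into $O(\log n)$ of the above classes, each with $2^k<2/\delta$.
Altogether,
\[\Sigma\leq O(1)+N\delta+O(t\,\delta^{2-d}\log n).\]
The claim follows, as $t\geq 1$ and $N\delta=\delta^{2-d}=n^{d-1-1/(d-1)}\geq 1$.
\end{proof}

Comparing Claims \ref{claim:lower} and~\ref{claim:upper} completes the proof.
\end{proof}

\begin{lemma}\label{lemma:anchor}
For every convex body $A$ in $\R^d$ and every $\alpha>0$, there is a graph $\Gamma\in\Ghom(A)$ such that every realization of $\Gamma$ by $\alpha$-fat convex bodies in $\R^d$ has an anchor.
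\end{lemma}

\begin{proof}
Scale $A$ so that it contains a ball of diameter $1$.
Let $\Gamma_n$ be the intersection graph of the bodies $A+z$ with $z\in[n]^d$.
Indices at distance $1$ are adjacent, and the maximum degree is at most some $\Delta$ independent of $n$.
Therefore, every realization of $\Gamma_n$ by $\alpha$-fat convex bodies is an $(n,\alpha,\Delta)$-grid.
If such a realization has no anchor and $n$ is large, then Lemmas \ref{lemma:few} and~\ref{lemma:many} give
\[c\,n^{1/(d-1)}/\log n\leq 1+d(d+1)\ln n.\]
This fails for all sufficiently large $n$, and we let $\Gamma=\Gamma_n$ for one such $n$.
\end{proof}

\section{Main Construction}\label{sec:main}

Let $\calF$ be a family of convex bodies in $\R^d$ that is closed under taking homothets.
Let $N(\calF)$ be the set of unit vectors $u$ such that each of $u$ and $-u$ is the outer normal at a smooth boundary point of some member of $\calF$.
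We call $\calF$ \emph{rich} if $N(\calF)$ spans $\R^d$ and contains an arc.

Fix a rich family $\calF$ and a number $\alpha>0$.
Let $\Gamma$ be the graph given by Lemma~\ref{lemma:anchor} for $\alpha$ and some $A\in\calF$.
It does not depend on the instance, so the following graph can be computed in polynomial time.

\begin{construction}[the graph $G_{M'}$]\label{con:main}
Take a copy $\Gamma_q$ of $\Gamma$ for each row $q$ of $M'$, with no edges between different copies.
For each column $j$ of $M'$, add two non-adjacent vertices $u_j^{+1}$ and $u_j^{-1}$.
Join $u_j^\sigma$ to all vertices of $\Gamma_q$ whenever $M'(q,j)=\sigma$.
Finally, join $u_j^\sigma$ to $u_k^\tau$ for all $j\neq k$ and all signs $\sigma,\tau$.
\end{construction}

\begin{lemma}\label{lemma:main}
If the instance of \textsc{Simple Stretchability} is positive, then $G_{M'}$ has a realization in $\calF$.
If it is negative, then $G_{M'}$ has no realization by $\alpha$-fat convex bodies in $\R^d$.
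\end{lemma}

\begin{proof}
Suppose first that $G_{M'}$ is realized by $\alpha$-fat convex bodies, and let $U_j^\sigma$ be the body of $u_j^\sigma$.
By Lemma~\ref{lemma:anchor}, the bodies of $\Gamma_q$ have an anchor $X_q$.
If $M'(q,j)=\sigma$, then $U_j^\sigma$ meets all of these bodies, so $X_q\in U_j^\sigma$.
The bodies $U_j^{+1}$ and $U_j^{-1}$ are disjoint, so some affine function $f_j$ is positive on the first and negative on the second.
The matrix with entries $f_j(X_q)$ has rank at most $d+1$ and sign pattern $M'$.
Thus $\srk M'\leq d+1$, and the instance is positive.

Now suppose that the instance is positive.

\begin{subclaim}\label{claim:arrangement}
There are distinct points $X_q\in\R^d$ and affine functions $f_j$ with $\sgn f_j(X_q)=M'(q,j)$, such that the hyperplanes $f_j=0$ are pairwise non-parallel and have their unit normals in $N(\calF)$.
\end{subclaim}

\begin{proof}
Let $\gamma\colon[0,1]\to N(\calF)$ be injective and continuous.
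Extend $w_0=\gamma(0)$ to a basis $w_0,\ldots,w_{d-1}$ of $\R^d$ contained in $N(\calF)$.
For $t$ in some interval $[0,t_0]$ with $t_0>0$, the vector $\gamma(t)$ is a positive multiple of
\[w_0+c_1(t)w_1+\cdots+c_{d-1}(t)w_{d-1},\]
where the functions $c_i$ are continuous.
They are not all constant, as the $\gamma(t)$ are distinct unit vectors.
After renumbering, we can assume that $c_{d-1}$ takes every value in some open interval $I$.

Take reals as in~\eqref{eq:pointline}, perturbed so that the $a_\ell$ are distinct and the points $(x_p,y_p)$ are distinct.
For $\lambda>0$ and $a\in\R$, the substitution
\[a_\ell\mapsto\lambda a_\ell+a,\qquad x_p\mapsto x_p/\lambda,\qquad y_p\mapsto y_p-ax_p/\lambda\]
preserves all the values $y_p+a_\ell x_p+b_\ell$.
We can therefore assume that every $a_\ell$ lies in $I$.
Choose $t_\ell$ with $c_{d-1}(t_\ell)=a_\ell$.

Use the coordinates $\xi_i=\langle w_i,\cdot\rangle$ on $\R^d$.
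For a column $\ell$ of $M$ and a new column $i\in[d-2]$, let
\[f_\ell=\xi_0+\sum_{k=1}^{d-1}c_k(t_\ell)\xi_k+b_\ell,\qquad f_i=\xi_i.\]
The gradients are positive multiples of vectors in $N(\calF)$, and no two are parallel because the $a_\ell$ are distinct.
For $q=(p,s)$, let $X_q$ have the coordinates $\xi_0=y_p$, $\xi_{d-1}=x_p$, and $\xi_i=\delta s_i$ for $i\in[d-2]$.
Then $f_i(X_q)=\delta s_i$ and $f_\ell(X_q)=y_p+a_\ell x_p+b_\ell+O(\delta)$, so all signs are correct for small $\delta>0$.
\end{proof}

Let $H_j^\sigma$ be the open half-space on which $f_j$ has sign $\sigma$.
Realize each $\Gamma_q$ by homothets of $A$ in a small neighborhood of $X_q$.
Choose these neighborhoods pairwise disjoint and disjoint from all the hyperplanes $f_j=0$.
For all $j\neq k$ and all signs $\sigma,\tau$, choose a point of $H_j^\sigma\cap H_k^\tau$, which exists since the hyperplanes are not parallel.

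Let $K_j^\sigma$ be the union of all pixels and chosen points that lie in $H_j^\sigma$.
By Lemma~\ref{lemma:halfspace}, there is $U_j^\sigma\in\calF$ with $K_j^\sigma\subseteq U_j^\sigma\subset H_j^\sigma$.
The body $U_j^\sigma$ contains the pixels of $\Gamma_q$ if $M'(q,j)=\sigma$, and it avoids them otherwise.
It is disjoint from $U_j^{-\sigma}$, and it shares a chosen point with every $U_k^\tau$ with $k\neq j$.
So we have realized $G_{M'}$ in $\calF$.
\end{proof}

\section{Recognizing Intersection Graphs of Homothets or Similarities}\label{sec:bodies}

All similarities of a convex body $A$ are $\alpha$-fat for a common $\alpha>0$.
By Lemma~\ref{lemma:main}, to prove hardness for the homothets or the similarities of $A$, it therefore suffices to show that the family in question is rich.

\begin{proof}[Proof of Theorem~\ref{thm:bodies}]
The body $A$ has a smooth boundary point, and a rotation takes the normal at that point to any prescribed unit vector.
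So $N(\calF)$ is the whole unit sphere when $\calF$ consists of the similarities of $A$.
The same holds for the homothets of a smooth body, since every unit vector is an outer normal at some boundary point.
As $d\geq 2$, both families are rich.

Let $A$ be semialgebraic.
A homothet or a similarity of $A$ is described by a constant number of real parameters subject to polynomial conditions.
By quantifier elimination, a fixed quantifier-free formula in these parameters expresses that two copies intersect.
Taking this formula for each edge and its negation for each non-edge gives an existential sentence of polynomial size.
Hence both problems are in $\ER$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose $A$ is not a polytope, and let $\calF$ be the family of its homothets.
By central symmetry, $N(\calF)$ is the set of all outer unit normals of $A$ at smooth boundary points.
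It is a semialgebraic set.

Let $x\notin A$.
The segments from $x$ to the interior points of $A$ cross $\partial A$ in a non-empty relatively open set, which contains a smooth point.
The supporting hyperplane at that point has an interior point of $A$ strictly on one side and $x$ strictly on the other.
Thus $A$ is the intersection of its supporting half-spaces with outer normals in $N(\calF)$.
Since $A$ is bounded, $N(\calF)$ spans $\R^d$, and since $A$ is not a polytope, $N(\calF)$ is infinite.
An infinite semialgebraic set contains an arc, so $\calF$ is rich.
Membership in $\ER$ follows from Theorem~\ref{thm:bodies}.

Now let $A$ be a polytope.
We use a linear programming argument; compare~\cite{MLL} for the plane.
The coordinates of the vertices of $A$ lie in a fixed real number field.
The homothets $rA+z$ and $r'A+z'$ intersect if and only if $z-z'\in r'A-rA$.
For all $r,r'>0$, the latter polytope has the same facet normals $\nu$ as $A-A$.
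With $h$ denoting the support function of $A$, intersection is thus equivalent to the finitely many linear inequalities
\[\langle\nu,z-z'\rangle\leq r'h(\nu)+rh(-\nu).\]
Given a realization of a graph, record these inequalities for each edge, the negation of a violated one for each non-edge, and the conditions $r>0$.
Every solution of this system is a realization.
The system is homogeneous, so we can require a slack of at least $1$ in each strict inequality.
By Cramer's rule, it then has a solution of polynomial size over the fixed number field.
Such a solution can be verified in polynomial time, so the problem is in NP.
\end{proof}

\section{Recognizing Intersection Graphs of Balls of Bounded Ratio}\label{sec:ratio}

Let $M''$ be obtained from $M'$ by first doubling the columns, which appends a row $S$, and then doubling the rows, which appends a column $T$.
For rows $q$ and columns $j$ of $M'$ and signs $\sigma,\tau$, we have
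\begin{gather*}
M''((q,\sigma),(j,\tau))=M'(q,j),\qquad M''((S,\sigma),(j,\tau))=\tau,\\
M''((q,\sigma),T)=M''((S,\sigma),T)=\sigma.
\end{gather*}

\begin{construction}[the graph $H_{M''}$]\label{con:ratio}
The vertices are the rows and the columns of $M''$.
A row and a column are adjacent if and only if their entry is $+1$.
The rows $(q,\sigma)$ with $q\neq S$ form a clique, the two rows $(S,\sigma)$ are adjacent, and the columns other than $T$ form a clique.
There are no other edges.
\end{construction}

\begin{lemma}\label{lemma:ratio}
If the instance of \textsc{Simple Stretchability} is positive, then $H_{M''}$ is a $\rho$-bounded ball graph in $\R^d$ for every $\rho>1$.
If it is negative, then $H_{M''}$ is not a ball graph in $\R^d$.
\end{lemma}

We first deduce the remaining theorem.

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
The first statement is Theorem~\ref{thm:bodies} for the unit ball.
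For the second, hardness follows from Lemma~\ref{lemma:ratio}.
Membership in $\ER$ holds because intersection, disjointness, and the bounds on the radii are expressed by polynomial inequalities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:ratio}]
Suppose $H_{M''}$ is realized by balls.
For a row with center $c$ and radius $r$ and a column with center $c'$ and radius $r'$, consider the number
\[(r+r')^2-\norm{c-c'}^2+\eta=2\langle c,c'\rangle+2rr'+(r^2-\norm{c}^2+\eta)+(r'^2-\norm{c'}^2).\]
For small $\eta>0$, these numbers form a matrix with sign pattern $M''$, and the right-hand side shows that its rank is at most $d+3$.
By Lemma~\ref{lemma:doubling}, $\srk M'\leq d+1$, so the instance is positive.

Now suppose that the instance is positive.
There are reals $A_q,B_j$ and vectors $X_q,Y_j\in\R^{d-1}$ such that
\begin{equation}\label{eq:vertical}
M'(q,j)=\sgn(A_q+B_j+\langle X_q,Y_j\rangle).
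\end{equation}
Indeed, starting from~\eqref{eq:pointline}, put $A_q=y_p$ and $X_q=(x_p,s)$ for $q=(p,s)$.
For a column $\ell$ of $M$, put $B_\ell=b_\ell$ and $Y_\ell=(a_\ell,0)$.
For a new column $i$, put $B_i=0$ and $Y_i=(0,Ke_i)$, where $e_i$ is the $i$th standard basis vector of $\R^{d-2}$ and $K>\max_p|y_p|$.

Fix orthogonal unit vectors $e,f\in\R^d$, and identify $\R^{d-1}$ with $e^\perp$.
Let $V_0$, $U_0$, $S_0$, and $T_0$ be the balls of radius $1$ centered at $0$, $2e$, $2e+2f$, and $2f$, respectively.
Cyclically consecutive balls in this list touch, while $V_0\cap S_0=U_0\cap T_0=\emptyset$.

\begin{subclaim}\label{claim:tangent}
There are balls $V_q$ arbitrarily close to $V_0$ and balls $U_j$ arbitrarily close to $U_0$ such that every $V_q$ touches $T_0$, every $U_j$ touches $S_0$, and $V_q$ and $U_j$ have intersecting interiors if $M'(q,j)=+1$ and are disjoint otherwise.
\end{subclaim}

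\begin{proof}
For small $\xi,\zeta\in\R$ and $x,y\in e^\perp$, define two balls as follows.
The ball $V(\xi,x)$ has center $c=\xi e+x$ and radius $r=\norm{\xi e+x-2f}-1$, so it touches $T_0$.
The ball $U(\zeta,y)$ has center $c'=(2+\zeta)e+y$ and radius $r'=\norm{\zeta e+y-2f}-1$, so it touches $S_0$.
If $\xi,\zeta,\norm{x},\norm{y}=O(\varepsilon)$, then
\[\norm{c-c'}=2+\zeta-\xi+\tfrac14\norm{x-y}^2+O(\varepsilon^3).\]
Consequently,
\[r+r'-\norm{c-c'}=F(\xi,x)+F'(\zeta,y)+\tfrac12\langle x,y\rangle+O(\varepsilon^3),\]
where
\begin{align*}
F(\xi,x)&=\norm{\xi e+x-2f}-2+\xi-\tfrac14\norm{x}^2,\\
F'(\zeta,y)&=\norm{\zeta e+y-2f}-2-\zeta-\tfrac14\norm{y}^2.
\end{align*}
Both functions are smooth near the origin and vanish there, with $\partial F/\partial\xi=1$ and $\partial F'/\partial\zeta=-1$ at the origin.
By the implicit function theorem, for small $\varepsilon>0$ there are $\xi_q,\zeta_j=O(\varepsilon)$ with
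\[F(\xi_q,\varepsilon X_q)=\tfrac12\varepsilon^2A_q,\qquad F'(\zeta_j,\varepsilon Y_j)=\tfrac12\varepsilon^2B_j.\]
For the balls $V_q=V(\xi_q,\varepsilon X_q)$ and $U_j=U(\zeta_j,\varepsilon Y_j)$, we obtain
\[r+r'-\norm{c-c'}=\tfrac12\varepsilon^2\bigl(A_q+B_j+\langle X_q,Y_j\rangle\bigr)+O(\varepsilon^3).\]
By~\eqref{eq:vertical}, this has sign $M'(q,j)$ when $\varepsilon$ is small enough.
\end{proof}

Let $\eta>0$ be small.
Represent the row $(q,\sigma)$ by $V_q$ and the row $(S,\sigma)$ by $S_0$, in both cases with the radius changed by $\sigma\eta$.
Represent the column $(j,\tau)$ by $U_j$ with the radius changed by $2\tau\eta$, and the column $T$ by $T_0$.
Then a row with sign $\sigma$ meets $T$ if and only if $\sigma=+1$.
The row $(S,\sigma)$ meets $(j,\tau)$ if and only if $\sigma+2\tau\geq 0$, that is, $\tau=+1$.
The relations between $V_q$ and $U_j$ are strict, so they are preserved.
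The adjacencies among the rows and among the columns are as required, because every ball is close to one of $V_0,U_0,S_0,T_0$.
Finally, all radii are arbitrarily close to $1$, so after scaling they lie in $[1,\rho]$.
\end{proof}

\section{Open Problems}\label{sec:open}

Our reduction for homothets needs both sides of each hyperplane to be approximated by homothets of $A$.
This can fail for an asymmetric body that has a corner opposite to its curved part, such as a narrow circular sector.
We do not know whether Theorem~\ref{thm:dichotomy} holds without central symmetry.

The proof of Lemma~\ref{lemma:ratio} relies on the quadratic equation of the sphere.
We leave open whether recognition is $\ER$-hard for the homothets of an arbitrary smooth convex body when the ratio of their sizes is bounded.

\end{document}
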